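\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}

\title{Transversals in iterated quasigroups:\\ the exact constant and the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G[d]$ be the $d$-times composition of a quasigroup $G$ of order $n$ with itself. Taranenko proved that for fixed $G$ and $d\to\infty$ the number of transversals in $G[d]$, if nonzero, is asymptotic to $n!^{d+1}/(rn^{n-1})$. Here $r=|G'|$ for a group, and $r$ is an unspecified integer in general.

We show that $n/r$ is the order of the largest affine quotient of $G$, and that this quotient gives a Hall--Paige condition for all quasigroups. The formula holds uniformly in $G$ for $d\ge Knr$, with relative error at most $e^{-cd/(nr)}$, and transversals exist as soon as $d\ge r/2+O(r^{2/3})$. Both ranges and the error term are optimal, up to the absolute constants $K,c$ and the term $O(r^{2/3})$. For groups, the formula holds whenever $d\ge2$ and $n+d\to\infty$.
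\end{abstract}

\section{Introduction}

A \textit{latin hypercube} of order $n$ is an array over $n$ symbols in which every line contains each symbol once. A \textit{transversal} is a set of $n$ cells, no two of which share a hyperplane or a symbol. Two-dimensional latin hypercubes are the latin squares, that is, the Cayley tables of binary quasigroups. A binary quasigroup $(G,*)$ also gives hypercubes of all higher dimensions, namely the tables of the \textit{$d$-iterated quasigroups}
$$G[d](x_0,\dots,x_d)=(\cdots((x_0*x_1)*x_2)\cdots)*x_d .$$
We denote the number of transversals in $G[d]$ by $T(d)$.

Ryser conjectured that latin squares of odd order have transversals, and Wanless~\cite{W} extended this to hypercubes of odd order or odd dimension. Montgomery~\cite{M} proved that every large latin square has a partial transversal with $n-1$ cells. Asymptotic counts are known for special classes. Eberhard~\cite{E} found $T(d)$ for abelian groups of large order and fixed $d$. Eberhard, Manners, and Mrazovi\'c found $T(1)$ for all large groups~\cite{EMM} and for quasirandom latin squares~\cite{EMMq}. Other squares can have exponentially fewer transversals, even when the order is odd (see~\cite{L}).

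For a fixed quasigroup and growing $d$, Taranenko obtained the following result, which refines her earlier work~\cite{T0}.

\begin{theorem}[\cite{T}]\label{old}
For every quasigroup $G$ of order $n$, either $T(d)>0$ for all large $d$, or this holds for large even $d$ only. There is an integer $1\le r\le n$ such that the nonzero values satisfy $T(d)\sim n!^{d+1}/(rn^{n-1})$ as $d\to\infty$. If $G$ is a loop, then $r\le|G'|$. If $G$ is a group, then $r=|G'|$, and the first alternative is equivalent to the Hall--Paige condition.
\end{theorem}

For quasigroups other than groups, this theorem determines neither $r$ nor which alternative occurs. It also does not say how large $d$ has to be. We answer these three questions.

An abelian group $A$ is an \textit{affine quotient} of $G$ if there are a surjection $\varphi:G\to A$, an automorphism $\alpha$ of $A$, and a map $\psi:G\to A$ such that
$$\varphi(x*y)=\alpha\varphi(x)+\psi(y)\qquad\text{for all }x,y\in G.$$
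From now on $A$ is the affine quotient of the largest order. By Lemma~\ref{quot} below, it is unique up to isomorphism, its order divides $n$, and $A=G/G'$ if $G$ is a loop. Put
$$r=\frac n{|A|},\qquad \theta=r\sum_{a\in A}a,\qquad M(d)=\frac{n!^{d+1}}{r\,n^{n-1}}.$$
We call $G$ a \textit{Hall--Paige quasigroup} if $\theta=0$. Equivalently, $r$ is even or the Sylow $2$-subgroup of $A$ is trivial or non-cyclic. For groups this is the usual condition, and for loops a condition of this kind was studied by Pula~\cite{P}. We call $d$ \textit{admissible} if $d\theta=0$, that is, if $d$ is even or $G$ is a Hall--Paige quasigroup.

Throughout the paper, $K$ and $c$ denote positive absolute constants, which may change from line to line. The constants in $O(\cdot)$ are absolute as well. Our main result is the following.

\begin{theorem}\label{count}
Let $G$ be a quasigroup of order $n$. If $d$ is not admissible, then $T(d)=0$. If $d$ is admissible and $d\ge Knr$, then
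$$\left|\frac{T(d)}{M(d)}-1\right|\le e^{-cd/(nr)}.$$
\end{theorem}

In particular, the inequality for loops in Theorem~\ref{old} is always an equality. Transversals appear long before their number approaches $M(d)$.

\begin{theorem}\label{exist}
For every quasigroup $G$ and every admissible $d\ge r/2+Kr^{2/3}$, the iterated quasigroup $G[d]$ has a transversal.
\end{theorem}

Both theorems are sharp, even for loops.

\begin{theorem}\label{sharp}
For all integers $h,r\ge2$ there is a loop of order $n=2hr$ with $|G'|=r$ for which the following hold.
\begin{enumerate}
\item If $r$ is even, then all $d$ are admissible, but $T(d)=0$ for odd $d<r/2$.
\item $T(d)\ge\frac54M(d)$ for all even $d\le nr/80$.
\item If $r\ge K$, then $T(d)\ge\bigl(1+\frac14e^{-Kd/(nr)}\bigr)M(d)$ for all even $d$.
\end{enumerate}
\end{theorem}

Thus $T(d)\sim M(d)$ uniformly over all quasigroups and admissible $d$ when $d/n^2\to\infty$. The case $h=2$ shows that no smaller order of growth suffices. For groups, an extension to large orders was suggested in~\cite{T}. It follows quickly from Theorem~\ref{count} and the Fourier estimates of~\cite{EMM}.

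\begin{theorem}\label{groups}
If $G$ is a group of order $n\ge K$ and $d\ge2$ is admissible, then
$$T(d)=M(d)\left(1+\frac{(-1)^d\,n}{2(n-1)^d}+O(n^{1/2-d})\right).$$
Over all groups and admissible $d\ge2$, we have $T(d)\sim M(d)$ as $n+d\to\infty$.
\end{theorem}

The restriction $d\ge2$ is needed, since for $d=1$ the ratio tends to $e^{-1/2}$~\cite{EMM}.

\section{Main definitions and preliminaries}

Let $X$ be the underlying set of $G$. Fix $o\in X$ and put $R_y(x)=x*y$. Tuples are multiplied entrywise. Let $\cW\subset X^n$ be the set of \textit{permutations}, that is, tuples with distinct entries, and fix $\mathbb W\in\cW$. Following~\cite{T}, a \textit{diagonal} of $G[d]$ is a sequence $(W_1,\dots,W_d)\in\cW^d$, and its \textit{type} is $(\cdots(\mathbb W*W_1)\cdots)*W_d$. Transversals are the diagonals whose type lies in $\cW$.

Norms and inner products of functions refer to the uniform probability measure, and $\|\cdot\|$ is the $L^2$-norm. A function on $X^n$ is \textit{symmetric} if it is invariant under permutations of the coordinates.

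\subsection{The affine quotient}

A \textit{phase} is a function $\chi:X\to\mathbb C$ with $|\chi|=1$ and $\chi(o)=1$. For two phases we write $\chi\to\chi'$, and call $\chi'$ the \textit{successor} of $\chi$, if $\chi'(x*y)/\chi(x)$ depends only on $y$. Either of the two determines the other. Let $C_k$ be the multiplicative group of phases that start a chain $\chi_0\to\dots\to\chi_k$. Put $C=\bigcap_kC_k$ and $r_k=n/|C_k|$.

\begin{lemma}\label{quot}
\begin{enumerate}
\item The phases in $C_1$ are pairwise orthogonal, and all $r_k$ are integers.
\item If $C_k=C_{k+1}$, then $C_k=C$. The successor map is an automorphism of $C$.
\item $A$ is the dual group of $C$, and we may take $\varphi$ and $\psi$ to be $r$-to-one. If $G$ is a loop, then $C_1=C$ and $A=G/G'$.
\end{enumerate}
In particular, $r_k\ge\min(r,2^{k-1}r_1)$.
\end{lemma}

\begin{proof}
1. Let $\chi'(x*y)=\chi(x)\eta(y)$ with $\chi\ne1$. Summing over $y$ gives $\sum\chi'=\chi(x)\sum\eta$ for every $x$, so $\sum\chi'=0$. Summing over $x$ now gives $\sum\chi=0$. This proves orthogonality. It also shows that the evaluation map from $X$ to the dual of $C_k$ takes all values equally often.

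2. The successor map embeds $C_{k+1}$ in $C_k$. If these groups coincide, it permutes $C_k$, and so every chain starting in $C_k$ continues indefinitely.

3. Let $\varphi$ be the evaluation map to the dual of $C$. The identities $\chi'(x*y)=\chi(x)\chi'(o*y)$ say that $\varphi(x*y)=\alpha\varphi(x)+\varphi(o*y)$, where $\alpha$ is dual to the inverse of the successor map. Conversely, the characters of any affine quotient, pulled back to $X$ and normalized at $o$, form a subgroup of $C$. For a loop, take $o$ to be the identity. Then $\chi\to\chi'$ means that $\chi=\chi'$ is a homomorphism.
\end{proof}

For $V\in X^n$ put $\Sigma(V)=\sum_i\varphi(v_i)$. For $W\in\cW$ we have $\Sigma(W)=\theta$ and $\Sigma(V*W)=\alpha\Sigma(V)+\theta$. Since $\alpha\theta=\theta$,
\begin{equation}\label{inv}
\Sigma(V)=(d+1)\theta\quad\text{whenever $V$ is the type of a diagonal of $G[d]$.}
\end{equation}

\subsection{The transition operator}

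The transition matrix of~\cite{T}, divided by $n!$, acts on functions on $X^n$ by
$$(PF)(V)=\E_{W\in\cW}\,F(V*W).$$
It is a contraction, and it preserves the mean, nonnegativity, and symmetry. With $F_{\cW}=\frac{n^n}{n!}1_{\cW}$ we have
\begin{equation}\label{Td}
T(d)=\frac{n!^{d+1}}{n^n}\,\langle P^dF_{\cW},F_{\cW}\rangle .
\end{equation}
The adjoint $P^*$ is the transition operator of the quasigroup $x/y=R_y^{-1}x$. This quasigroup has the same chains read backwards, so by Lemma~\ref{quot} it has the same group $C$.

For a permutation $\sigma$ of $X$, let $\sigma^{(i)}$ be the unitary operator that substitutes $\sigma v_i$ for $v_i$. For a phase $\chi$, let $Q^{(i)}_\chi$ be the orthogonal projection onto the functions $\chi(v_i)g$, where $g$ does not depend on $v_i$. We write $Q_\chi=Q_\chi^{(1)}$, and $Q_{\cX}=\sum_{\chi\in\cX}Q_\chi$ for an orthogonal family $\cX$. Thus $Q_1$ averages over $v_1$. Let $\Pi$ be the projection onto the functions of $\Sigma(V)$. These have the orthonormal basis $\chi^{\otimes n}$, $\chi\in C$.

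If $\chi\to\chi'$, then composition with any $R_y$ takes $\chi'$ to a multiple of $\chi$. Hence
\begin{equation}\label{comm}
Q_\chi P=PQ_{\chi'},\qquad P(\chi'^{\otimes n}g)=\omega\,\chi^{\otimes n}Pg
\end{equation}
for all $g$, where $\omega$ is a constant of modulus $1$. In particular, $P$ commutes with $Q_1$, $Q_C$, and $\Pi$, and it is an isometry on the range of $\Pi$.

\begin{lemma}\label{fast}
If $Q_CF=F$ and $\Pi F=0$, then $\|PF\|^2\le\frac12\|F\|^2$.
\end{lemma}

\begin{proof}
By~\eqref{comm} we may assume that $F$ has mean zero and does not depend on $v_1$. The operator $P$ commutes with averaging over each coordinate. Splitting $F$ into joint eigenfunctions of these averagings, we may also assume that $F$ has mean zero in one coordinate, say $v_2$. Then $\sum_yR_y^{(2)}F=0$. Conditioning on all entries of $W$ but the first two, we get by convexity
$$\|PF\|^2\le\E_{y\ne y'}\bigl\|\tfrac12(R_y^{(2)}+R_{y'}^{(2)})F\bigr\|^2=\Bigl(\frac12-\frac1{2(n-1)}\Bigr)\|F\|^2.\qedhere$$
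\end{proof}

\section{Counting diagonals in iterated quasigroups}

In this section $n\ge3$. We compare the loss of norm under $P^2$ with an energy that involves only two coordinates. Then we show that functions of small energy are close to the range of $Q_{C_2}$.

\subsection{The energy}

Choose $y,z,z'\in X$ independently and uniformly, and put $\tau=R_{z'}^{-1}R_z$. Let $\nu$ be the law of the permutation that equals $\tau$ or $R_y^{-1}\tau R_y$, with probability $\frac12$ each. If $\sigma\sim\nu$, then $\sigma x$ is uniform for every $x$. Consequently,
\begin{equation}\label{half}
\text{if }\nu(\mathcal S)>\tfrac12,\text{ then for all }x,x'\text{ there are }\sigma,\sigma'\in\mathcal S\text{ with }\sigma x=\sigma'x'.
\end{equation}
In particular, such a set $\mathcal S$ generates a transitive group. For a function $f$ on $X^2$ or $X^n$ put
$$\ell_f(\sigma)=\|\sigma^{(1)}f-\sigma^{(2)}f\|,\qquad \cE(f)=\sum_{k=1}^3\E\,\ell_f(\sigma_1\cdots\sigma_k)^2,$$
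where the $\sigma_i\sim\nu$ are independent. The \textit{energy} $\cE(f)$ is a nonnegative combination of squares $|f(U)-f(V)|^2$, and $\cE(f)\le12\|f\|^2$.

\begin{lemma}\label{smooth}
For every real symmetric $F$ we have $\cE(P^2F)\le\frac Kn\bigl(\|F\|^2-\|P^2F\|^2\bigr)$.
\end{lemma}

\begin{proof}
Put $F'=P^2F$, $\ell=\ell_{F'}$, and $\varepsilon=(\|F\|^2-\|F'\|^2)/n$. Take $U\in X^n$ and $W,W'\in\cW$ independently and uniformly, and let $Y=F((U*W)*W')$. Then $\E[Y\mid U]=F'(U)$ and $\E\operatorname{Var}(Y\mid U)=n\varepsilon$.

For $j\le n/2$ let $\xi_j=(w_{2j-1},w_{2j},w'_{2j-1},w'_{2j})$ and $g_j=\E[Y\mid U,\xi_j]-F'(U)$. Fix $U$ for the moment. For $j\ne k$, the law of $\xi_k$ given $\xi_j$ differs from the uniform law by a symmetric kernel with absolute row sums $O(1/n)$. Therefore $|\E g_jg_k|\le\frac Kn\|g_j\|\|g_k\|$, and $\|\sum g_j\|^2\le K\sum\|g_j\|^2$. Since $\sum\|g_j\|^2=\operatorname{Cov}(Y,\sum g_j)$, the Cauchy--Schwarz inequality gives $\sum\|g_j\|^2\le K\operatorname{Var}(Y\mid U)$. After averaging over $U$, all $j$ contribute equally. So $\E g_1^2\le K\varepsilon$.

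Now interchange either $w_1,w_2$ or $w_1',w_2'$, and change $u_1,u_2$ so that $(U*W)*W'$ stays the same. Denote the new tuple by $\widetilde U$. This is a measure-preserving involution of the pairs $(U,\xi_1)$, and it preserves $\E[Y\mid U,\xi_1]$. Hence $\E|F'(U)-F'(\widetilde U)|^2\le K\varepsilon$.

Put $\sigma=R_{w_2}^{-1}R_{w_1}$ and $\kappa=R_{w_1}^{-1}R_{w_2'}^{-1}R_{w_1'}R_{w_1}$. The first interchange sends $(u_1,u_2)$ to $(\sigma u_1,\sigma^{-1}u_2)$, so $\E\ell(\sigma)^2\le K\varepsilon$. The second sends it to $(\kappa u_1,\sigma\kappa^{-1}\sigma^{-1}u_2)$. Compare successive values of $F'$ at the points whose first three coordinates are
$$(\kappa x,v,\sigma z),\quad(\kappa x,\sigma v,z),\quad(x,\sigma\kappa v,z),\quad(x,\kappa v,\sigma z).$$
As $F'$ is symmetric, this gives $\E\ell(\kappa)^2\le K\varepsilon$. So the first term of $\cE(F')$ is at most $K\varepsilon$. For arbitrary $\sigma,\tau$, the points $(\sigma\tau x,v,z)$, $(\tau x,v,\sigma z)$, $(x,\tau v,\sigma z)$, $(x,\sigma\tau v,z)$ show that $\ell(\sigma\tau)\le2\ell(\sigma)+\ell(\tau)$. This bounds the other two terms.
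\end{proof}

\subsection{Sets and phases of small energy}

For a phase $\chi$, consider the random variable
$$D_\chi=\chi(\sigma x_1)\chi(x_2)-\chi(x_1)\chi(\sigma x_2),$$
where $\sigma\sim\nu$ and $x_1,x_2$ are uniform. For an integer $1\le s\le n$, let $\cX_s$ be the set of phases with $\Pr(D_\chi\ne0)\le s/(100n^2)$. It contains $C_2$, on which $D_\chi$ vanishes.

Say that $\sigma$ \textit{respects} $\chi$ if $\chi\circ\sigma$ is a multiple of $\chi$. If $\sigma$ does not respect $\chi$, then $D_\chi\ne0$ with conditional probability at least $1/n$. So each $\chi\in\cX_s$ is respected with probability at least $0.99$.

It follows that $\cX_s$ is an orthogonal family. Indeed, if $\chi/\chi'$ has nonzero mean, then it is invariant under every $\sigma$ that respects it, and so it is constant by~\eqref{half}.

\begin{lemma}\label{sets}
Let $f:X^2\to\{0,1\}$ satisfy $\cE(f)\le s/(200n^3)$. Then $f$ is a linear combination of the functions $\chi\otimes\chi$, $\chi\in\cX_s$.
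\end{lemma}

\begin{proof}
Call $\sigma$ \textit{good} if $\ell_f(\sigma)=0$. Otherwise $\ell_f(\sigma)^2\ge n^{-2}$. So for independent $\sigma,\tau\sim\nu$, all of $\sigma,\tau,\sigma\tau$ are good with probability at least $0.99$. In that event
$$f(\sigma\tau x,v)=f(x,\sigma\tau v)=f(\sigma x,\tau v)=f(\tau\sigma x,v).$$
Form $\overline X$ from $X$ by identifying $x$ and $x'$ when $f(x,\cdot)=f(x',\cdot)$. Good permutations act on $\overline X$, and in the event above $\sigma$ and $\tau$ commute there. For good $\sigma$, let $N(\sigma)$ be the set of good permutations that commute with it on $\overline X$. Let $\mathcal S$ be the set of good $\sigma$ with $\nu(N(\sigma))\ge0.9$. By Markov's inequality, $\nu(\mathcal S)\ge0.9$.

We claim that any $\sigma,\sigma'\in\mathcal S$ commute on $\overline X$. By~\eqref{half}, there are $\tau,\tau'\in\mathcal S\cap N(\sigma)$ with $\tau\sigma'o=\tau'o$. On $\overline X$, the permutation $\tau'^{-1}\tau\sigma'$ has a fixed point. It also commutes with $N(\tau)\cap N(\tau')\cap N(\sigma')$, which generates a transitive group. So it is the identity, and $\sigma'=\tau^{-1}\tau'$ commutes with $\sigma$.

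Thus $\mathcal S$ generates a regular abelian group $B$ on $\overline X$. Identifying $\overline X$ with $B$, we get a map $\beta:X\to B$ with fibers of equal size such that $\beta(o)=0$ and $\beta(\tau x)=\beta(x)+\beta(\tau o)$ for $\tau\in\mathcal S$. Given $v$, choose $\tau,\tau'\in\mathcal S$ with $\tau v=\tau'o$. Then $f(x,v)=f(\tau'\tau^{-1}x,o)$, and so
$$f(x,v)=g(\beta(x)+\beta(v))$$
for some function $g$ on $B$. By the definition of $\overline X$, this function has no nonzero period.

Let $p$ be the probability that $b_1=\beta(\sigma x_1)+\beta(x_2)$ differs from $b_2=\beta(x_1)+\beta(\sigma x_2)$. When they differ, there is $b$ with $g(b+b_1)\ne g(b+b_2)$. For independent $\tau,\tau'\sim\nu$, the event $\beta(\tau o)+\beta(\tau'o)=b$ has probability $1/|B|$, and it is independent of each of $\tau,\tau'$ separately. So with probability at least $0.8/|B|$ it occurs together with $\tau,\tau'\in\mathcal S$. Hence
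$$\cE(f)\ge\E\,\ell_f(\tau\tau'\sigma)^2\ge0.8p/n,$$
and $p\le s/(160n^2)$. Therefore all characters of $B$, composed with $\beta$, belong to $\cX_s$. It remains to expand $g$ in characters.
\end{proof}

The next lemma rests on an integrality property of latin squares.

\begin{lemma}\label{rigid}
If $\chi\in\cX_s\setminus C_2$, then $\E|D_\chi|^2\ge1/(n^2s)$.
\end{lemma}

\begin{proof}
Let $D'_\chi$ be a uniformly random $2\times2$ minor of the matrix $(\chi(R_y^{-1}z))_{y,z}$, with repeated indices allowed. This matrix has rank one exactly when $\chi\in C_1$. Under the first half of $\nu$, the variable $|D_\chi|$ is distributed as $|D'_\chi|$. If $\chi\to\chi'$, then $\chi'\notin C_1$, and under the second half $|D_\chi|$ is distributed as $|D'_{\chi'}|$. So it suffices to prove that
$$\chi\notin C_1\ \text{ and }\ \Pr(D'_\chi\ne0)\le\frac s{50n^2}\qquad\text{imply}\qquad\E|D'_\chi|^2\ge\frac2{n^2s}.$$

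By Markov's inequality, the matrix has an entry such that at most $s/10$ of the $n^2$ minors through it are nonzero, and their squared moduli sum to at most $3n^2\E|D'_\chi|^2$. Taking arguments, we get labels $a_1,a_2,a_3:X\to\mathbb R/\Z$ and numbers $\delta(x,y)\in(-\frac12,\frac12]$ such that
$$a_1(x)+a_2(y)+a_3(x*y)\equiv\delta(x,y)\pmod 1$$
and these minors have moduli $|e^{2\pi i\delta}-1|\ge4|\delta|$. The function $\delta$ is not identically zero, and it is supported on at most $s/10$ cells. We will show that $\sum|\delta|\ge1$. Then $\sum\delta^2\ge10/s$, which gives the required bound.

Suppose that $\sum|\delta|<1$. Regard the rows, columns, and symbols of the Cayley table as three kinds of lines, and call a line \textit{clean} if $\delta$ vanishes on it. More than half of the lines of each kind are clean.

A clean line shows that the label distributions of the other two kinds are reflections of each other, up to a shift by its own label. So the three distributions have the same stabilizer $H=\frac1m\Z/\Z$ under shifts, and the clean lines of each kind have labels in one coset of $H$. Every line contains a cell whose other two lines are clean. Hence all labels of each kind lie in one coset, and the three cosets sum to $H$. After shifting the $a_i$ by constants with sum zero, each $a_i$ is uniformly distributed on $H$. In particular, $m$ divides $n$.

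The sum of $\delta$ along row $x$ is congruent to $na_1(x)+\sum a_2+\sum a_3$ modulo $1$, which does not depend on $x$. Some row is clean, so all these sums are integers, and therefore zero. The same holds for columns and symbols. Represent the labels in $[0,1)$ and put $a(x,y)=a_1(x)+a_2(y)+a_3(x*y)$. Then $\sum a\delta=0$, so
$$\sum(a-\delta)^2=\sum a^2+\sum\delta^2 .$$
The left side is an integer. Two lines of different kinds meet exactly once, so $\sum a^2$ depends only on the three label distributions. We may therefore compute it in the table of $\Z_n$ with labels $x/m$, $y/m$, $-(x+y)/m$ modulo $1$, where every term is an integer. Thus $\sum\delta^2$ is an integer strictly between $0$ and $1$, a contradiction.
\end{proof}

\begin{lemma}\label{diag}
For symmetric $F$ we have $\|Q_{\cX_s}F-Q_{C_2}F\|^2\le Kn^2s\,\cE(F)$.
\end{lemma}

\begin{proof}
Let $\chi\in\cX_s$, and let $\E'$ denote the expectation over $\sigma\sim\nu$ with those $\sigma$ that do not respect $\chi$ contributing zero. For any function $g$ on $X$ we have $\E\|g\circ\sigma-g\|^2=2\operatorname{Var}g$, while each term is at most $4\operatorname{Var}g$. So $\E'\|g\circ\sigma-g\|^2\ge\operatorname{Var}g$.

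Put $F_\chi=Q^{(3)}_\chi F$ and $F'_\chi=Q^{(1)}_\chi Q^{(2)}_\chi F_\chi$. For $i=1,2$, apply the last inequality to $F_\chi/\chi(v_i)$ as a function of $v_i$. Writing $\chi\circ\sigma=\lambda_\sigma\chi$, we get
$$\|F_\chi-Q^{(i)}_\chi F_\chi\|^2\le\E'\|(\sigma^{(i)}-\lambda_\sigma)F_\chi\|^2\le\E\|Q_\chi^{(3)}(\sigma^{(i)}-\sigma^{(3)})F\|^2 .$$
Summing over $\chi\in\cX_s$ gives $\sum\|F_\chi-F'_\chi\|^2\le2\cE(F)$. Orthogonality also gives $\sum\cE(F_\chi)\le\cE(F)$. Hence
$$\sum_\chi\E|D_\chi|^2\,\|F'_\chi\|^2\le\sum_\chi\cE(F'_\chi)\le K\cE(F).$$
Now use Lemma~\ref{rigid} and the identity $\|Q_\chi F\|^2=\|F'_\chi\|^2+\|F_\chi-F'_\chi\|^2$.
\end{proof}

\subsection{Convergence of the powers of the transition operator}

We pass from sets to functions by approximating with step functions, as in the improved Cheeger inequality of Kwok, Lau, Lee, Oveis Gharan, and Trevisan~\cite{KLLOT}. The second estimate below is a Nash inequality; see~\cite{DS} for the use of such inequalities with finite Markov chains.

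\begin{proposition}\label{nash}
Let $F\ge0$ be symmetric and let $1\le s\le r_2$. Then
\begin{align}
\|F-Q_{C_2}F\|^2&\le Kn^2r_2\,\cE(F),\label{P}\\
\|F\|^2&\le Kn^2s\,\cE(F)+\frac{Kn}s\|Q_1F\|^2.\label{N}
\end{align}
\end{proposition}

\begin{proof}
Fix all coordinates of $F$ but the first two, and let $f$ be the resulting function on $X^2$. Given $u,z'\in X$, put $\tau_z=R_{z'}^{-1}R_z$ and define $\tilde f$ by
$$\tilde f(x,\tau_zu)=f(\tau_zx,u)\qquad(x,z\in X).$$
The value of $\tau_zx$ divides $X^2$ into $n$ \textit{blocks} of measure $1/n$, and $\tilde f$ is constant on each block. On average over $u,z'$ we have $\|f-\tilde f\|^2\le2\cE(f)$ and $\|\tilde f\|_1=\|f\|_1$. Choose $u,z'$ with $\|f-\tilde f\|^2\le6\cE(f)$ and $\|\tilde f\|_1\le3\|f\|_1$. Then $\cE(\tilde f)\le K\cE(f)$.

Let $g\ge0$ be constant on blocks and vanish outside $s$ of them. We claim that
\begin{equation}\label{split}
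g=g'+g'',\qquad Q_{\cX_s}g'=g',\qquad 0\le g''\le g,\qquad\|g''\|^2\le200n^2s\,\cE(g).
\end{equation}
Write $g=\sum_{i\le s}\gamma_i1_{Z_i}$ with $\gamma_i\ge0$ and nested sets $Z_i$. Then $\cE(g)\ge\sum\gamma_i^2\cE(1_{Z_i})$. Let $g'$ consist of the terms to which Lemma~\ref{sets} applies. The other terms satisfy $\sum\gamma_i^2\le200n^3\cE(g)/s$. So $(\max g'')^2\le200n^3\cE(g)$ by the Cauchy--Schwarz inequality. The support of $g''$ has measure at most $s/n$, and~\eqref{split} follows.

To prove~\eqref{P}, divide $X^2$ into classes according to the values of all $\chi\otimes\chi$, $\chi\in C_2$. Each class consists of $r_2$ blocks, and no term of $\cE$ joins two classes. Applying~\eqref{split} with $s=r_2$ to the restriction of $\tilde f$ to each class gives
$$\|f-Q_{\cX_{r_2}}f\|^2\le Kn^2r_2\,\cE(f).$$
Average over the fixed coordinates and use Lemma~\ref{diag}.

To prove~\eqref{N}, let $\lambda$ be the $s$-th largest of the $n$ values of $\tilde f$ on the blocks. Then $\lambda\le\frac ns\|\tilde f\|_1$, so $\|\min(\tilde f,\lambda)\|^2\le\frac ns\|\tilde f\|_1^2$. Applying~\eqref{split} to $\max(\tilde f-\lambda,0)$, whose energy is at most $\cE(\tilde f)$, gives
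$$\|f-Q_{\cX_s}f\|^2\le Kn^2s\,\cE(f)+\frac{Kn}s\|f\|_1^2 .$$
The average of $\|f\|_1^2$ over the fixed coordinates is at most $\|Q_1F\|^2$. Moreover, $|Q_\chi F|\le Q_1F$ pointwise, so $\|Q_{C_2}F\|^2\le\frac n{r_2}\|Q_1F\|^2$. Lemma~\ref{diag} again completes the proof.
\end{proof}

\begin{proposition}\label{mix}
Let $F_t=P^tF_{\cW}$.
\begin{enumerate}
\item If $1\le s\le r_2$ and $t\ge Kns$, then $\|F_t\|^2\le Kn/s$.
\item If $t\ge Knr$, then $\|F_t-\Pi F_t\|^2\le\frac nre^{-ct/(nr)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $u_t=\|F_t\|^2$, so that $u_0=n^n/n!\le e^n$.

1. Lemma~\ref{fast}, applied to $Q_1F_t-1$, gives $\|Q_1F_t\|^2\le1+2^{-t}e^n\le2$ for $t\ge2n$. Since $0\le F_t\le nQ_1F_t$, we have $u_{2n}\le2n$. For $t\ge2n$, Lemma~\ref{smooth} and~\eqref{N} give
$$u_{t+2}\le K_0ns(u_t-u_{t+2})+K_0n/s$$
with an absolute constant $K_0\ge1$. So the excess of $u_t$ over $K_0n/s$ shrinks by a factor $1-1/(K_0ns+1)$ every two steps. Hence $O(ns)$ steps improve a bound $4K_0n/s$ to $2K_0n/s$. Using this for $s=1,2,4,\dots$ in turn proves the first statement.

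2. Let $k\ge2$ be the least index with $C_k=C$, and put $q=r/r_2$. By Lemma~\ref{quot}, $q\ge2^{k-2}$. Lemma~\ref{smooth} and~\eqref{P} give
$$a_t:=\|F_t-Q_{C_2}F_t\|^2\le Knr_2(u_{t-2}-u_t).$$
For $2\le j<k$, taking the successor $j-1$ times maps $C_j\setminus C_{j+1}$ injectively into $C_1\setminus C_2$. By~\eqref{comm}, $\|Q_{C_j\setminus C_{j+1}}F_t\|^2\le a_{t-j+1}$. Therefore
$$\|F_t-Q_CF_t\|^2\le a_t+a_{t-1}+\dots+a_{t-k+2}\le Knr_2(u_{t-k}-u_t).$$
The three orthogonal parts $\Pi F_t$, $(Q_C-\Pi)F_t$, and $F_t-Q_CF_t$ have nonincreasing norms, and the first norm is constant. By Lemma~\ref{fast}, $\|(Q_C-\Pi)F_t\|^2\le u_{t-k}-u_t$. So $b_t=\|F_t-\Pi F_t\|^2$ satisfies $b_t\le Knr_2(b_{t-k}-b_t)$, that is,
$$b_t\le\Bigl(1-\frac c{nr_2}\Bigr)b_{t-k}.$$
The first statement gives $b_t\le Kqn/r$ at a time $O(nr_2)$. Hence for $t\ge Knr$
$$b_t\le\frac nr\,Kq\exp\Bigl(-\frac{ct}{nr}\cdot\frac qk\Bigr).$$
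Since $k\le2+\log_2q$, we have $q/k\ge c(1+\log q)$. So half of the exponent absorbs the factor $Kq$ once $t/(nr)$ exceeds an absolute constant.
\end{proof}

\section{Existence of diagonals}\label{exsec}

In this section $n$ is larger than a suitable absolute constant. We view the entries of a tuple as tokens. In one step, a token at $x$ uses a column $y$ of the Cayley table and moves to $x*y$. Different tokens use different columns.

A multiset of size $n$ is \textit{reachable at time $t$} if it is the multiset of entries of the type of a diagonal of $G[t]$. For a multiset $Z$ of size $n-1$, let $S_t(Z)$ be the set of those $x$ for which $Z\cup\{x\}$ is reachable at time $t$. Put $m_t=\max_Z|S_t(Z)|$. By~\eqref{inv}, $S_t(Z)$ lies in one fiber of $\varphi$, so $1\le m_t\le r$.

If the tokens of $Z$ can be moved to $Z'$ in $k$ steps, then the remaining, \textit{spare}, token can follow the unused columns. Hence
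\begin{equation}\label{mono}
|S_{t+k}(Z')|\ge|S_t(Z)|.
\end{equation}
In particular, $m_t$ is nondecreasing. Our first lemma speeds up the procedure of~\cite[Proposition~1]{T}.

\begin{lemma}\label{route}
There is an absolute constant $k_0$ such that any $n-1$ tokens can all be moved to $o$ in exactly $k_0$ steps.
\end{lemma}

\begin{proof}
Define $\bar y$ by $(o*y)*\bar y=o$. In a \textit{double step}, a token at $x$ uses a pair $(y,z)$ and moves to $(x*y)*\bar z$. The first entries of the pairs must be distinct, and so must the second entries. The pairs that take a given position to another given position form the graph of a permutation. For $o$ to $o$, this permutation is the identity.

Suppose that $k\ge1$ tokens are \textit{stray}, that is, not at $o$. For $j=\min(\lceil k/2\rceil,\lfloor n/4\rfloor)$ of them, greedily choose disjoint pairs that take them to $o$. At least $n-2j\ge n-1-k$ elements $y$ are untouched, so the tokens at $o$ can stay there by using pairs $(y,y)$. Move the other tokens arbitrarily. A bounded number of such double steps gives $k\le n/100$, and one double step finishes the case $k=1$.

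It remains to pass from $k\le n/100$ to $k\le1$. We plan two consecutive double steps together. In the first, the stray tokens use pairs $(y,y)$. Suppose that two tokens will stand at $u_1,u_2\ne o$ between the double steps and have no pair for the second one yet. Give them pairs $(y_1,y_2)$ and $(y_2,y_3)$ that take them to $o$. If $y_3=y_1$, these pairs form a cycle. Otherwise $(y_3,y_1)$ takes some $u_3\ne o$ to $o$. In that case give two unused tokens at $o$ the pairs $(z_1,z_2)$ and $(z_2,z_1)$ for the first double step, so that the former token arrives at $u_3$. It then uses $(y_3,y_1)$.

In both cases the number of stray tokens without a second pair decreases. So after fewer than $k$ rounds at most one is left. The elements $y_2,y_3$ are bijective functions of $y_1$, and $z_2$ is a bijective function of $z_1$. At most $3k$ elements are used in each double step, so fresh elements can always be chosen. The chosen pairs form disjoint cycles, so all other tokens can use pairs $(y,y)$ on the remaining elements. Finally, idle double steps make the total length the same in all cases.
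\end{proof}

\subsection{Switches}

We now show that $m_t$ grows by almost $2$ per step until it reaches $r$. The argument uses local switches, as in the absorption method. The principle that a shortage of switches reflects an abelian structure is also central in~\cite{M}.

Put $L=2\lceil10r^{1/3}\rceil$ and take $L$ copies of the Cayley table, called \textit{layers}. Columns of different layers are regarded as different. Let $\mathcal Z$ be the free abelian group on the symbols $[x]_i$ with $x\ne o$ and $0\le i\le L$. Put $[o]_i=0$ and $[x]=[x]_0$. Let $|\xi|$ be the sum of the absolute values of the coefficients of $\xi\in\mathcal Z$.

The \textit{boundary} of the cell $(x,y)$ of layer $i$ is $[x*y]_i-[x]_{i-1}$. A choice of one cell in each column describes a motion of $n$ tokens from $U$ to $V$ exactly when its total boundary is $\sum_{v\in V}[v]_L-\sum_{u\in U}[u]_0$.

A \textit{switch} consists of an \textit{old} and a \textit{new} cell in one column. Its \textit{vector} is the new boundary minus the old one. A \textit{plan} is a set of switches in distinct columns, and its vector is the sum of their vectors. A \textit{link} from $x$ to $x'$ is a plan of at most $25L$ switches with vector $[x']-[x]$. A \textit{reduction} of $\xi$ to $x$ is a plan of at most $(L+2)|\xi|$ switches with vector $[x]-\xi$. Every plan can be reversed by interchanging its old and new cells.

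\begin{lemma}\label{reduce}
Every $\xi$ with $|\xi|\le11$ has a reduction that avoids any given set of at most $n/3$ columns. Its switches can be added to $\xi$ one at a time so that the norm never exceeds $|\xi|+2$.
\end{lemma}

\begin{proof}
Write $\xi$ as a sum of $|\xi|$ differences $\pm([z]_i-[o]_i)$. We merge them one by one into a term $[u]$, starting with $u=o$. A switch in column $y$ of layer $i$ turns $[z]_i-[z']_i$ into $[z/y]_{i-1}-[z'/y]_{i-1}$, or conversely. So at most $L$ switches bring a difference to the form $[x]-[x']$. Two more switches, in columns $y,y'$ of layer $1$, turn this into $[\sigma x]-[\sigma x']$ with $\sigma=R_{y'}^{-1}R_y$. If $x'\ne u$, then the condition $\sigma x'=u$ makes $y'\ne y$ a bijective function of $y$. So both columns can be chosen unused and allowed. The difference now merges with $[u]$ into a single term.
\end{proof}

For a set $J$ of at most $n/4$ columns, let $B_J$ be the quotient of $\mathcal Z$ by the vectors of all switches outside $J$. Let $\beta_i(x)\in B_J$ be the image of $[x]_i$. If column $y$ of layer $i$ is not in $J$, then $\beta_i(x*y)-\beta_{i-1}(x)$ does not depend on $x$.

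By Lemma~\ref{reduce}, $\beta_0$ is onto. The permutations $\sigma$ from its proof permute the fibers of $\beta_0$ transitively. So $\beta_0$, and hence every $\beta_i$, takes all values equally often. We call the fibers of $\beta_0$ the \textit{$J$-classes}.

\begin{lemma}\label{link}
If $S\subseteq X$ is not a union of $J$-classes, then some link avoiding $J$ leads from $S$ to $X\setminus S$.
\end{lemma}

\begin{proof}
Suppose that there is no such link. All switches in this proof avoid $J$. For $|\xi|\le11$, reduce $\xi$ to some $x$ and put $g(\xi)=1_S(x)$. This is well defined. Indeed, given two reductions, we can find a third that shares no column with them, and its reverse forms a link with each. In the same way, $g(\xi+\gamma)=g(\xi)$ for every switch vector $\gamma$ for which both sides are defined. The links used here have at most $22(L+2)+1\le25L$ switches.

For vectors of norm at most $4$, write $\xi\equiv\xi'$ if $g(\xi+[u])=g(\xi'+[u])$ for all $u\in X$. By Lemma~\ref{reduce}, each class contains some $[x]$. Let $\xi\equiv\xi'$ and $|\zeta|\le4$. Reducing $\zeta+[u]$ one switch at a time, we get $g(\xi+\zeta+[u])=g(\xi'+\zeta+[u])$. So addition is well defined on the classes and makes them an abelian group.

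The map taking a vector of norm at most $4$ to its class is therefore the restriction of a homomorphism on $\mathcal Z$. This homomorphism vanishes on switch vectors, so it factors through $B_J$. Thus $\beta_0(x)=\beta_0(x')$ implies $[x]\equiv[x']$, and hence $1_S(x)=1_S(x')$. This is a contradiction.
\end{proof}

\begin{proposition}\label{grow}
For all $t$ we have $m_{t+L+2}\ge\min(m_t+2L,\,r)$.
\end{proposition}

\begin{proof}
Start with $J=\emptyset$. As long as adding at most $50L^2$ columns to $J$ changes the $J$-classes, add them. Each change at least doubles $|B_J|\le n$, so we stop with $|J|\le50L^2\log_2n=o(n)$.

Number the columns of $J$ as $1,\dots,|J|$. Let $\Delta_j\subseteq B_J$ be the set of images of the vectors of those switches in column $j$ whose old cell lies in row $o$. Note that $0\in\Delta_j$. Take $Z$ with $|S_t(Z)|=m_t$, and put
$$S=(S_t(Z)*o)*o,\qquad Y_j=\beta_0(S)+\Delta_1+\dots+\Delta_j,\qquad S^*=\beta_0^{-1}(Y_{|J|}).$$
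It suffices to prove the two inequalities
\begin{equation}\label{two}
m_{t+L+2}\ge\min(m_t+2L,\,|S^*|),\qquad |S^*|\ge\min(m_t+2L,\,r).
\end{equation}

\textit{The first inequality.} Starting from $S'=S$, attach points of $S^*$ to $S'$ by links, one at a time, until $2L$ points have been attached or $S'=S^*$. There are two cases.
\begin{itemize}
\item Suppose that $S'$ is not a union of $J$-classes. By Lemma~\ref{link} and the choice of $J$, some link leaving $S'$ avoids $J$ and all columns used so far. Its ends lie in one $J$-class. Attach its new end.
\item Otherwise take the least $j$ with $Y_j\not\subseteq\beta_0(S')$. There are $x\in S'$ with $\beta_0(x)\in Y_{j-1}$ and a switch in column $j$, with old cell in row $o$ and vector $\gamma$, such that the image of $[x]+\gamma$ is not in $\beta_0(S')$. Reduce $[x]+\gamma$ to some $x'$, avoiding $J$ and the used columns. Together with the switch, this is a link from $x$ to $x'$. Attach $x'$.
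\end{itemize}
A chain of links uses column $j\in J$ only when it passes from $Y_{j-1}$ into $Y_j\setminus Y_{j-1}$, so at most once. Hence for each $x'\in S'$ the links leading to $x'$ form a plan with vector $[x']-[x]$, where $x\in S$. All the links together have at most $50L^2=o(n)$ old cells, and no column contains two of them.

Place two preparatory steps before the $L$ layers, and in both reserve column $o$ for the spare token. Extend each old cell to a path through all layers, using fresh columns. Then bring a separate token of $Z$ to the start of this path during the preparatory steps. This can be done greedily, because the pairs of columns that join two given positions form the graph of a permutation. Move the other tokens of $Z$ arbitrarily.

Let $Z''$ and $Z'$ be the positions of the tokens of $Z$ before and after the $L$ layers. The unused columns of the layers move the spare token by a permutation $\pi$. For $x'\in S'$, take the cells of the motion from $Z''\cup\{x'\}$ to $Z'\cup\{\pi x'\}$ and perform the plan of $x'$. The resulting cells describe a motion from $Z''\cup\{x\}$ to $Z'\cup\{\pi x'\}$. The former multiset is reachable at time $t+2$. So $\pi(S')\subseteq S_{t+L+2}(Z')$, as required.

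\textit{The second inequality.} Let $H$ be the group of periods of $Y_{|J|}$, and put $h=n|H|/|B_J|$. Since $|S^*|\ge h$, we may assume that $h<r$. Call a column $j\in J$ \textit{bad} if $\Delta_j\not\subseteq H$. In $B_J/H$ none of the sets $Y_j$ has a nonzero period, so each bad column increases their size. Therefore
$$|S^*|\ge m_t+h\cdot(\text{the number of bad columns}).$$

In each row $x$ of layer $i$, the differences $\beta_i(x*y)-\beta_{i-1}(x)$ take all values in $B_J/H$ equally often. So any $n-1$ of them determine the last one. Hence no layer has exactly one bad column. Moreover, if $k$ consecutive layers have no bad columns, then the characters of $B_J/H$ give $n/h$ chains of length $k$, and so $r_k\le h$.

Suppose that $r_1=1$. Then for fixed $y'$ the $n$ permutations $R_{y'}^{-1}R_y$ form a group, namely the translations of the dual of $C_1$. Take $y'$ outside $J$ in layer $i$. More than half of the elements of this group shift $\beta_{i-1}$ by a constant, so all of them do. Thus no column is bad, and $r=r_L\le h$, contrary to our assumption.

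Hence $r_1\ge2$, and $r_k\ge\min(r,2^k)$ by Lemma~\ref{quot}. So any $l=\lfloor\log_2h\rfloor+1$ consecutive layers contain at least two bad columns, and $|S^*|\ge m_t+2h\lfloor L/l\rfloor$. If $h\le2$, then $l=h$ divides $L$. If $h\ge3$, then $l\le3h/4$ and $l\le L/4$. In both cases $h\lfloor L/l\rfloor\ge L$, which proves~\eqref{two}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{count}]
If $G[d]$ has a transversal, then $d\theta=0$ by~\eqref{inv}. Now let $d$ be admissible. For $n\le2$ we have $T(d)=M(d)$, so assume that $n\ge3$.

The function $\Pi F_{\cW}$ equals $n/r$ where $\Sigma=\theta$ and vanishes elsewhere. Hence $\langle P^d\Pi F_{\cW},F_{\cW}\rangle=n/r$. Put $t=\lfloor d/2\rfloor$. Since $P$ commutes with $\Pi$,
$$\Bigl|\langle P^dF_{\cW},F_{\cW}\rangle-\frac nr\Bigr|\le\|(1-\Pi)P^tF_{\cW}\|\cdot\|(1-\Pi)(P^*)^{d-t}F_{\cW}\|.$$
Apply Proposition~\ref{mix} to $G$ and to the quasigroup $x/y$. The right side is then at most $\frac nre^{-cd/(nr)}$, and the theorem follows from~\eqref{Td}.
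\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
For bounded $n$, the statement follows from Theorem~\ref{count} by increasing $K$. For large $n$, Proposition~\ref{grow} gives $m_t=r$ for all
$$t\ge(L+2)\lceil r/(2L)\rceil=r/2+O(r^{2/3}).$$
Take $t=d-k_0-1$ and $Z$ with $|S_t(Z)|=r$. By Lemma~\ref{route}, we can move all tokens of $Z$ to $o$, and in one more step to $X\setminus\{o\}$. By~\eqref{mono}, the set $S_d(X\setminus\{o\})$ has $r$ elements. Since $d$ is admissible, \eqref{inv} shows that it lies in the fiber of $\varphi$ containing $o$. So it is the whole fiber, and $X$ is reachable at time $d$.
\end{proof}

The next construction changes a few cells of a cyclic table, in the manner of the squares without small odd plexes found by Egan and Wanless~\cite{EW}.

\begin{proof}[Proof of Theorem~\ref{sharp}]
On $\Z_n$ with $n=2hr$, define
$$x*y=\begin{cases}x-y,&\text{if }x\equiv1\pmod h\text{ and }y=\pm h,\\ x+y,&\text{otherwise.}\end{cases}$$
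This is a loop with identity $0$. Since $x*1=x+1$, its homomorphisms to the unit circle are the characters of $\Z_n$ that are trivial at $2h$. So $|C|=2h$ and $|G'|=r$. Also $R_{-y}=R_y^{-1}$, and hence $P=P^*$.

In step $i$, the sum of the entries of a tuple changes by $n/2+2h\xi_i$ modulo $n$. Here $\xi_i\in\{-1,0,1\}$ is the indicator that column $-h$ is used by a token congruent to $1$ modulo $h$, minus the same indicator for column $h$.

1. If $r$ is even, then $\theta=0$. A transversal with odd $d$ requires $\sum\xi_i\equiv r/2\pmod r$, so $d\ge r/2$.

2. Start from a random permutation and take random steps. The $\xi_i$ are martingale differences, because the columns $h$ and $-h$ are assigned symmetrically. Each token is uniformly distributed, so $\E\xi_i^2\le2/h$. Hence $\E(\xi_1+\dots+\xi_t)^2\le4tr/n$.

There are $n/r$ characters $\chi$ of $\Z_n$ with $\chi(2h)=e^{2\pi i/r}$. The corresponding functions $\chi^{\otimes n}$ are orthogonal to each other and to the range of $\Pi$. Each of them satisfies
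$$|\langle P^tF_{\cW},\chi^{\otimes n}\rangle|=\bigl|\E\,e^{2\pi i(\xi_1+\dots+\xi_t)/r}\bigr|\ge1-\frac{8\pi^2t}{nr}.$$
Put $\varepsilon_t=\frac rn\|(1-\Pi)P^tF_{\cW}\|^2$. Then $\varepsilon_t\ge\frac14$ for $t\le nr/160$. Since $P=P^*$, formula~\eqref{Td} gives $T(2t)=(1+\varepsilon_t)M(2t)$.

3. Let $t_0=\lfloor nr/320\rfloor$. For a loop we have $r_2=r$. So for large $r$, the first statement of Proposition~\ref{mix} with $s=\lfloor cr\rfloor$ gives $\varepsilon_{t_0}\le K$. On the other hand, $\varepsilon_{2t_0}\ge\frac14$. By the spectral theorem, the sequence $\varepsilon_t$ is log-convex. Therefore $\varepsilon_t\ge\frac14(4K)^{-t/t_0}$ for $t\ge2t_0$. Smaller $t$ are covered by part~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
For an irreducible unitary representation $\rho=\rho_1\otimes\dots\otimes\rho_n$ of $G^n$, put $\mu_\rho=\E_{W\in\cW}\rho(W)$. The set $\cW$ is closed under inversion, so Fourier inversion gives
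$$T(d)=\frac{n!^{d+1}}{n^n}\sum_\rho\dim\rho\cdot\operatorname{tr}\mu_\rho^{d+2}.$$
Call $\rho$ \textit{$m$-sparse} if exactly $m$ of its factors are nontrivial. Put $m_0=\lceil Kn^{3/4}\rceil$ with $K$ large. Call $\rho$ \textit{dense} if no one-dimensional representation occurs at least $n-m_0$ times among its factors. The following estimates are proved in~\cite{EMM} and collected in Section~3 there. For $1\le m\le n/2$,
$$\max_{m\text{-sparse}}\|\mu_\rho\|_{\rm op}\le\binom nm^{-1/2},\qquad\sum_{m\text{-sparse}}\dim\rho\,\|\mu_\rho\|_{\rm HS}^2\le K^m\binom nm^{1/2},$$
and moreover
$$\sum_{\text{dense}}\dim\rho\,\|\mu_\rho\|_{\rm HS}^3\le e^{-cm_0}.$$

By the last estimate, the dense representations contribute at most $e^{-cm_0(d+2)/3}\le n^{-d}$ to the sum. Every other representation is, in a unique way, the product of an $m$-sparse one with $m\le m_0$ and some $\chi^{\otimes n}$, $\chi\in C$. The factor $\chi^{\otimes n}$ multiplies $\mu_\rho$ by $\prod_x\chi(x)$, whose $(d+2)$-th power is $1$ for admissible $d$. So these representations contribute $n/r$ times the sum over the sparse ones, which we now evaluate.

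The terms with $m=0$ and $m=1$ contribute $1$ and $0$. For $m=2$, the operator $\mu_\rho$ vanishes unless the two nontrivial factors are dual to each other. In that case it is $-1/(n-1)$ times a projection of rank one. So the terms with $m=2$ contribute
$$\binom n2(n-1)\Bigl(\frac{-1}{n-1}\Bigr)^{d+2}=\frac{(-1)^dn}{2(n-1)^d}.$$
The remaining terms contribute at most
$$\sum_{m=3}^{m_0}K^m\binom nm^{(1-d)/2}\le n^{2-d}\sum_{m=3}^{m_0}K^m\binom nm^{-1/2}=O(n^{1/2-d}).$$
This proves the formula. For the finitely many groups of smaller order, the last statement follows from Theorem~\ref{count}.
\end{proof}

\section{Concluding remarks}

In~\cite{T}, the set $X^n$ is divided into \textit{units}, the cyclic classes of the transition matrix, and it is suggested that for a general quasigroup they may have no algebraic description. In fact they are exactly the level sets of $\Sigma$. To see this, apply the proof of Proposition~\ref{mix} to the normalized indicator of a unit, which is symmetric by~\cite[Proposition~4]{T}. Only the length of the initial stage changes. This indicator is fixed by a power of $P$, so it lies in the range of $\Pi$. Conversely, $\Sigma$ is constant on each unit, because $\Sigma(V*W)$ depends only on $\Sigma(V)$.

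We do not know whether the term $Kr^{2/3}$ in Theorem~\ref{exist} can be replaced by a constant. The loops of Theorem~\ref{sharp} have even order. For odd order, Wanless's conjecture predicts transversals for every $d$, and our results say nothing about the case $d=1$, which is Ryser's conjecture.

\end{document}
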